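# EXACT BOUNDS ON THE PHOTO-EMISSION SPECTRA OF QUASI-ONE-DIMENSIONAL CONDUCTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exact electron propagator of tight-binding chains with the three-dimensional Coulomb interaction is bounded by a plasmon Debye–Waller factor. Band curvature and all scattering processes are retained, and neither the random phase approximation nor bosonization is used. The proof covers the half-filled band and a symmetric donor–acceptor crystal with arbitrary charge transfer. It gives an explicit decay exponent η, equal to $0.397\,(e^2/v)^{1/2}$ at half filling, where $v$ is the bare Fermi velocity. For $\eta>1$ the spectral weight within a distance $E$ of the Fermi level vanishes at low temperature as $O(E^\alpha)$ for every $\alpha<\eta-1$, uniformly in the wave number. Thus no quasi-particle δ-peak of finite weight reaches the Fermi level, the density of states has a pseudogap, and the momentum distribution is continuous. At half filling the exponent agrees with bosonization to leading order at strong coupling.

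## 1. SCOPE OF THE PROBLEM

Photo-emission spectra of chain compounds such as the Bechgaard salts and TTF-TCNQ lack the sharp peaks of ordinary metals. Much of the intensity lies in a broad hump on the electron-volt scale. Near the Fermi level it fades as $N(\omega)\sim|\omega|^\alpha$, with an anomalous dimension α of order unity ($1.0\pm0.2$ in the data discussed in Ref. [5]). Both properties have been attributed to the long-range Coulomb interaction, on the basis of two approximate schemes.

Agić, Županović and Bjeliš [1] treated a cosine band with the three-dimensional Coulomb interaction in the random phase approximation (RPA). They found that the acoustic plasmon replaces the quasi-particle peak by a wide feature. The calculation was later completed and extended to finite inter-chain hopping [2,3]. It keeps a single self-energy diagram at a coupling which is not small, and it does not produce the correct power law at the Fermi level [3]. Bosonization [4,5] does give a power law, but only after the band is linearized and the backward and umklapp processes are dropped.

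The existing proofs concern other regimes. Anomalous exponents have been constructed for a single chain with weak short-range forces [6]. A Mott gap, with exponential decay of the propagator, has been proved for an on-site repulsion large compared with the bandwidth [7]. To our knowledge it has not been proved that long-range Coulomb forces remove the quasi-particles from a lattice of chains.

We give such a proof for the Hamiltonian of Ref. [1] at half filling, and for its donor–acceptor counterpart at any filling. The main inequality is Eq. 13, and its spectral consequences are Eqs. 16–19. At half filling they exclude Fermi-level quasi-particles at every coupling for which bosonization predicts $\alpha>0.68$, which includes the experimental range quoted above.

## 2. PHYSICAL BACKGROUND OF THE PLASMON BOUND

We consider spin-½ electrons on a periodic box Λ of $L\times M\times M$ sites $x=(j,m,l)$, with $L$ and $M$ multiples of four. The index $j$ runs along the chains, and $x+1$ denotes the next site on the same chain. The longitudinal and transverse lattice constants are $a$ and $b$, and $\hbar=k_B=1$. With $\rho_x=n_x-1$ and $K_x=t\sum_{\rm spin}(c^\dagger_{x+1}c_x+{\rm h.c.})$, the Hamiltonian is

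$$H=-\sum_xK_x+\tfrac12\,\rho\cdot V\rho+\Delta\sum_x(-1)^m\rho_x ,\qquad V(q)=\frac{4\pi e^2/a}{p^2+(b/a)^2k^2}. \tag{1}$$

Here $q=(k,p)$, with $p=(p_1,p_2)$, is the dimensionless wave vector in $(-\pi,\pi]^3$. The potential is the $4\pi e^2/v_0|\mathbf q|^2$ of Ref. [1], with cell volume $v_0=ab^2$. For $k=0$ we add an arbitrary positive constant to $p^2$, on which no bound depends. We treat two cases.

* **Case I.** $\Delta=0$. The band is half filled, and we put $W(q)=V(q)$.
* **Case II.** Δ is arbitrary. Donor and acceptor sheets alternate, as in TTF-TCNQ but with equal bandwidths. Their fillings add up to two electrons and are tuned by Δ, so they need not be commensurate. We put $W(q)=V(k,p_1,p_2)-V(k,\pi,p_2)$.

In both cases $W\ge0$, and $W$ does not increase with $|k|>0$. Let $\langle\cdots\rangle_\perp$ be the average over $p\in[-\pi,\pi]^2$, and define

$$D=\frac{4t}{\pi},\qquad \eta=\frac1{2\pi}\Big\langle\sqrt{W(k\to0,p)/D}\Big\rangle_\perp . \tag{2}$$

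In case I, $VDk^2=\omega_{pl}^2q_\parallel^2/|\mathbf q|^2$ is the squared plasmon frequency of Ref. [1], with $\omega_{pl}^2=4\pi e^2Da/b^2$.

For two sites $x_0$ and $x_1=x_0+j$ of any one chain, a fixed spin, and $0\le\tau\le\beta=1/T$, the propagator is

$$G(j,\tau)=\frac1\Xi{\rm Tr}\big[e^{-(\beta-\tau)H}c_{x_1}e^{-\tau H}c^\dagger_{x_0}\big],\qquad \Xi={\rm Tr}\,e^{-\beta H}.$$

We take any limit point of $G$ as the box grows at fixed $T$. It has the representation

$$G(j,\tau)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ikj}\,G(k,\tau),\qquad G(k,\tau)=\int d\omega\,\frac{A(k,\omega)\,e^{-\omega\tau}}{1+e^{-\beta\omega}} . \tag{3}$$

The spectral density $A\ge0$ may contain δ-peaks and is defined for almost every $k$. Its average over $k$ is $N(\omega)$, and $\omega=0$ is the Fermi level.

The underlying picture is that of the semiclassical theory of tunnelling anomalies [8]. An added charge must spread along the chains before a low-energy state is reached. Since the plasmon is acoustic, the action of this spreading grows as the logarithm of the available time.

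To turn the picture into an inequality we start from the complex rotations of McBryan and Spencer [9], applied to Hubbard models by Koma and Tasaki [10]. Those rotations are static, and the resulting bounds disappear as $T\to0$. We let the rotation depend on imaginary time. It then also acts as a scalar potential, whose cost is set by the charge susceptibility. Pitaevskii and Stringari used the compressibility in a related way to exclude one-dimensional condensates [11].

The susceptibility is controlled by Gaussian domination. In case I this is due to Kubo and Kishi [12] and, for non-local forces, to Miyao [13]. In case II we derive it by the reflection method of Refs. [14,15]. The new part is the combination of these tools with a sharp estimate of the hopping energy, and the spectral bounds that follow.

## 3. RESULTS AND CONCLUSIONS

*Response to a static potential.* For a real field $g_x$ let $H[g]=H+\rho\cdot Wg+\frac12g\cdot Wg$. We first show that

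$${\rm Tr}\,e^{-\beta H[g]}\le\Xi . \tag{4}$$

In case I we recall the argument of Refs. [12,13]. The interaction in $H[g]$ is $\frac12(\rho+g)\cdot V(\rho+g)$. On each Trotter step of length ε, its exponential is the average of $e^{i\varphi\cdot(\rho+g)}$ over a Gaussian field φ of covariance $\varepsilon V$. The trace factorizes over spin, so the left side of Eq. 4 is a limit of averages of $e^{i\sum\varphi\cdot g}\,d(\varphi)^2$. Here $d(\varphi)$ is the trace for one spin species, with $n_x-\frac12$ coupled to $i\varphi_x$.

The particle–hole map $c_x\to(-1)^jc_x^\dagger$ preserves the hopping and gives $d(\varphi)=d(-\varphi)$. The hopping and the densities are real matrices, so $d(-\varphi)=d(\varphi)^*$. Therefore $d^2\ge0$, and dropping the phase proves Eq. 4.

In case II we need a positivity property of $V$. Fix $(k,p_2)$ and write the denominator in Eq. 1 as $p_1^2+Q^2$, with $Q>0$. Closing the contour around the half-strip $|{\rm Re}\,p_1|\le\pi$, ${\rm Im}\,p_1\ge0$ gives, for integers $d\ge1$,

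$$\int_{-\pi}^{\pi}\frac{dp_1}{2\pi}\frac{e^{ip_1d}}{p_1^2+Q^2}=\frac{e^{-Qd}}{2Q}+2\int_0^\infty\frac{(-e^{-y})^{d-1}\,y\,e^{-y}\,dy}{|(\pi+iy)^2+Q^2|^2}=\int\lambda^{d-1}d\nu(\lambda),$$

where ν is a positive measure on $(-1,1)$. Summing over periodic images, the interaction between sheets at a distance $1\le d\le M-1$ is

$$V_d=\frac{4\pi e^2}{a}\int\frac{\lambda^{d-1}+\lambda^{M-d-1}}{1-\lambda^M}\,d\nu(\lambda).$$

For $1\le m,m'\le M/2$ the matrix $V_{m+m'-1}$ is thus a positive combination of the matrices $\lambda^{m-1}\lambda^{m'-1}$ and $\lambda^{M/2-m}\lambda^{M/2-m'}$. It is positive semi-definite for each $(k,p_2)$, and hence also as a real kernel in position space.

Now write $H[g]=H_s+\frac12(\rho+g)\cdot W(\rho+g)$. The operator $H_s$ contains the hopping, the Δ-term and the interaction $V(k,\pi,p_2)$, none of which couples different sheets. Every term is even in the fermions of each sheet, so the sheets can be treated as tensor factors. Apply the particle–hole map on the odd sheets and put $\gamma=(-1)^mg$. All sheets then have the same real Hamiltonian, and the remaining term is the quadratic form of $\rho+\gamma$ with kernel $(-1)^{m-m'}W$.

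Divide the box into the sheets $m=1,\dots,M/2$ and their mirror images $1-m$. The two halves are coupled by the negative semi-definite kernel $-(-1)^{m+m'}V_{m+m'-1}$. Consequently

$$-\beta H[g]=B_R\otimes1+1\otimes B_L+\sum_iX_i\otimes Y_i .$$

The real matrices $B_R,X_i$ depend on γ in the right half, and $B_L,Y_i$ are the same functions of γ in the left half. Use the Trotter formula and expand in the last sum. The trace $\Xi(\gamma)$ becomes a limit of sums, with positive coefficients, of products of a real right trace and a real left trace. The Schwarz inequality gives [14]

$$\Xi(\gamma)^2\le\Xi(\gamma^R)\,\Xi(\gamma^L), \tag{5}$$

where $\gamma^{R}$ and $\gamma^L$ are the mirror-symmetric extensions of the two halves. The same holds for any other position of the cut.

Consider the finite set of fields in which every sheet carries one of the $M$ sheet profiles of the given γ. Among the maximizers of Ξ in this set, choose one with the longest run of equal consecutive profiles, of length $n$. By Eq. 5 both of its reflections are again maximizers. If $n<M$, a cut at the end of the run produces a run of length at least $\min(2n,M)>n$, a contradiction. Some maximizer is therefore independent of $m$. The corresponding $g$ has only components with $p_1=\pi$, so $Wg=0$ and its trace is Ξ. This proves Eq. 4 in case II.

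Let $\hat h(q)=\sum_xh_xe^{-iq\cdot x}$. Putting $h=-Wg$ in Eq. 4, we have in both cases

$${\rm Tr}\,e^{-\beta(H-h\cdot\rho)}\le\Xi\,\exp\Big[\frac{\beta}{2|\Lambda|}\sum_q\frac{|\hat h(q)|^2}{W(q)}\Big] \tag{6}$$

for every real $h$ such that $\hat h$ vanishes wherever $W$ does.

*The hopping energy.* For arbitrary weights $y_x\ge0$,

$$\sum_xy_xK_x\le D\sum_x\big(y_x+|y_{x+1}-y_x|\big). \tag{7}$$

Indeed, on an open segment of $n$ bonds the one-particle levels of $\sum K_x$ are $2t\cos[\pi i/(n+2)]$, $i=1,\dots,n+1$. Filling the positive ones with both spins gives at most $D(n+2)$. On a whole ring the result is $4t\cot(\pi/L)\le DL$. Each open segment has two ends, so Eq. 7 holds when $y$ takes only the values 0 and 1. The general case follows by integrating the indicators of the sets $\{y_x>\lambda\}$ over $\lambda>0$.

*The time-dependent rotation.* Let $f_x(s)$ be real, continuous, piecewise smooth and β-periodic in $s$. Define

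$$S(s)=e^{f(s)\cdot\rho},\qquad U(s,s')=S(s)\,e^{-(s-s')H}S(s')^{-1}.$$

Since $Sc_xS^{-1}=e^{-f_x}c_x$ and $Sc_x^\dagger S^{-1}=e^{f_x}c_x^\dagger$,

$$\Xi\,G(j,\tau)=e^{-f_{x_1}(\tau)+f_{x_0}(0)}\;{\rm Tr}\big[U(\beta,\tau)\,c_{x_1}U(\tau,0)\,c^\dagger_{x_0}\big].$$

The operator $U$ obeys $\partial_sU=-(H'+iH'')U$, with Hermitian $H'(s)$ and $H''(s)$. The rotation changes only the hopping term of $H$, so that

$$H'=H-\dot f\cdot\rho-\sum_xy_xK_x,\qquad y_x=\cosh(\nabla f_x)-1,\qquad\nabla f_x=f_{x+1}-f_x .$$

Write $U$ as a limit of products of factors $e^{-\varepsilon H'}e^{-i\varepsilon H''}$. Apply the Hölder inequality for traces, with exponent $\beta/\varepsilon$ for each $e^{-\varepsilon H'}$ and the operator norm for the unitary factors and for $c,c^\dagger$. The modulus of the trace is then at most $\exp\int_0^\beta ds\,\beta^{-1}\ln{\rm Tr}\,e^{-\beta H'(s)}$. Using Eq. 7 and then Eq. 6, we find

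$$\ln|G(j,\tau)|\le-f_{x_1}(\tau)+f_{x_0}(0)+\int_0^\beta ds\Big[\frac1{2|\Lambda|}\sum_q\frac{|\partial_s\hat f|^2}{W}+D\sum_x\big(y_x+|y_{x+1}-y_x|\big)\Big]. \tag{8}$$

*Choice of the rotation.* Fix a cut-off $0<k_c\le1$ and let $T\le k_ct$. Introduce

$$w(p)=W(k_c,p),\qquad\eta_w=\frac{\langle\sqrt{w/D}\rangle_\perp}{2\pi},\qquad\delta=2(\eta_w+1)k_c,$$

$$D_c=D\,(1+2k_c)\frac{\sinh\delta}{\delta},\qquad u(p)=\sqrt{D_cw(p)},\qquad\Omega(q)=u(p)|k| . \tag{9}$$

Primed sums will run over the modes with $0<|k|\le k_c$ and $w>0$. On these modes $W\ge w$.

Suppose that $f$ contains only such modes and that $|\nabla f|\le\delta$. For $|z|,|z'|\le\delta$ one has $|\cosh z-\cosh z'|\le(\sinh\delta/2\delta)\,|z^2-z'^2|$. Together with the Schwarz inequality and $\|\nabla\nabla f\|_2\le k_c\|\nabla f\|_2$, this gives

$$\sum_xy_x\le\frac{\sinh\delta}{2\delta}\|\nabla f\|_2^2,\qquad\sum_x|y_{x+1}-y_x|\le\frac{\sinh\delta}{\delta}\,k_c\|\nabla f\|_2^2 .$$

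The last term in the bracket of Eq. 8 is thus at most $\frac12D_c\|\nabla f\|_2^2$. The whole integral is at most the harmonic action

$$\frac1{2|\Lambda|}{\sum_q}'\,\frac1{w}\int_0^\beta ds\,\big(|\partial_s\hat f|^2+\Omega^2|\hat f|^2\big). \tag{10}$$

Let $\Gamma_\Omega$ be the β-periodic Green function of $-\partial_s^2+\Omega^2$,

$$\Gamma_\Omega(s)=T\sum_{\omega_n}\frac{e^{i\omega_ns}}{\omega_n^2+\Omega^2}=\frac{\cosh[\Omega(\beta/2-s)]}{2\Omega\sinh(\beta\Omega/2)}\qquad(0\le s\le\beta),$$

with $\omega_n=2\pi nT$. We choose

$$f_x(s)=P(x-x_1,s-\tau)-P(x-x_0,s),\qquad P(x,s)=\frac1{|\Lambda|}{\sum_q}'\,w\,\Gamma_\Omega(s)\,e^{iq\cdot x}. \tag{11}$$

It remains to check that $|\nabla f|\le\delta$. The terms with $\omega_n\ne0$ in $\Gamma_\Omega$ add up in modulus to at most $[\coth(\beta\Omega/2)-2/\beta\Omega]/2\Omega\le1/2\Omega$. Their contribution to $|\nabla P|$ is at most $|\Lambda|^{-1}\sum'w|k|/2\Omega\le\eta_wk_c+o(1)$ as the box grows.

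The term $T/\Omega^2$ contributes a $p$-average of modulus at most one, multiplied by

$$-\frac{T}{\pi D_c}\sum_{0<k=2\pi n/L\le k_c}\frac{2\sin(k/2)}{k}\;\frac{\sin n\phi}{n},$$

where φ depends on $x$. The partial sums of $\sum\sin(n\phi)/n$ are bounded by ${\rm Si}(\pi)<2$, and $2\sin(k/2)/k$ decreases from one. Summation by parts bounds this contribution by $2T/\pi D\le k_c/2$. Hence $|\nabla f|\le(2\eta_w+1)k_c+o(1)<\delta$ in large boxes.

For the field (11), the action (10) equals

$$\Phi_\Lambda=\frac1{|\Lambda|}{\sum_q}'\,w\,\big[\Gamma_\Omega(0)-\cos(kj)\,\Gamma_\Omega(\tau)\big], \tag{12}$$

while $f_{x_1}(\tau)-f_{x_0}(0)=2\Phi_\Lambda$. Eq. 8 gives $|G|\le e^{-\Phi_\Lambda}$. The summand in Eq. 12 is bounded and continuous on the primed modes, so the sum tends to an integral. We have proved the following.

**Plasmon bound.** *In cases I and II, for every coupling, every $0<k_c\le1$ and $T\le k_ct$,*

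$$|G(j,\tau)|\le e^{-\Phi(j,\tau)},\qquad\Phi=\Big\langle\frac{u}{2\pi D_c}\int_0^{k_c}\frac{dk}{k}\,\frac{\cosh\frac{\beta\Omega}2-\cos(kj)\cosh[\Omega(\frac\beta2-\tau)]}{\sinh\frac{\beta\Omega}2}\Big\rangle_\perp . \tag{13}$$

*The power law.* Put $\eta_c=\langle u\rangle_\perp/2\pi D_c$. Since Φ is symmetric under $\tau\to\beta-\tau$, we may take $\tau\le\beta/2$. The last fraction in Eq. 13 is at least $1-\theta\cos kj\ge0$, where

$$\theta=\frac{\cosh[\Omega(\beta/2-\tau)]}{\cosh(\beta\Omega/2)}\le\min(1,2e^{-\Omega\tau})$$

is non-increasing in $k$. With $R=|j|+u\tau$ we claim that

$$\int_0^{k_c}\frac{dk}k\,(1-\theta\cos kj)\ge\ln(k_cR)-4 . \tag{14}$$

This is trivial for $k_cR\le1$. Otherwise keep only the range $k\ge1/R$. If $|j|\ge R/2$, the second mean value theorem bounds the integral of $\theta\cos(kj)/k$ by $2R/|j|\le4$. If $u\tau>R/2$, that integral is at most $2\int_{1/2}^\infty e^{-z}dz/z<4$. This proves Eq. 14.

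Next, $R\ge\min(1,u/t)(|j|+t\tau)$, and $u\ln(u/t)$ is bounded. Therefore $\Phi\ge\eta_c\ln(|j|+t\tau)-C$, with $C$ independent of $T$. As $k_c\to0$ we have $D_c\to D$, and $\eta_c\to\eta$ by monotone convergence. Together with $|G|\le1$ this shows that for every $0<\zeta<\eta$ there are constants $C$ and $T_0>0$, independent of Δ, such that

$$|G(j,\tau)|\le C\,\big[1+|j|+t\min(\tau,\beta-\tau)\big]^{-\zeta}\qquad(T\le T_0). \tag{15}$$

*The spectral density.* From Eq. 3, for $\tau\le\beta/2$,

$$G(k,\tau)+G(k,\beta-\tau)=\int d\omega\,A(k,\omega)\frac{\cosh[\omega(\beta/2-\tau)]}{\cosh(\beta\omega/2)}\ge e^{-E\tau}\int_{-E}^EA(k,\omega)\,d\omega .$$

The same relation connects $G(j=0,\tau)$ with $N(\omega)$. Suppose that $\eta>1$, and choose $1<1+\alpha<\zeta<\eta$ and $\tau=1/(E+2T)$. Summing Eq. 15 over $j$ bounds the left side by $C(1+t\tau)^{1-\zeta}$. The momentum distribution is $n(k)=1-G(k,0)$, and Eq. 15 gives $\sum_j|j|^\alpha|G(j,0)|\le C$. We arrive at the central result.

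**Absence of quasi-particles at the Fermi level.** *Let $\eta>1$ and $0<\alpha<\eta-1$. In cases I and II there are $C$ and $T_0>0$ such that, for all $T\le T_0$, all $E>0$, and uniformly in the wave numbers,*

$$\int_{-E}^{E}A(k,\omega)\,d\omega\le C\Big(\frac{E+T}{t}\Big)^{\alpha}, \tag{16}$$

$$\int_{-E}^{E}N(\omega)\,d\omega\le C\Big(\frac{E+T}{t}\Big)^{1+\alpha}, \tag{17}$$

$$|n(k)-n(k')|\le C\,|k-k'|^{\min(\alpha,1)}. \tag{18}$$

The constants do not depend on $T$, so the bounds pass to the limit $T\to0$. In that limit a peak $Z_k\,\delta(\omega-E_k)$ must satisfy $Z_k\le C|E_k/t|^\alpha$. No assumption about the phase of the system has been made.

Eq. 13 also gives the width of the depleted region, with explicit constants and at any coupling. For $j=0$ and $T\to0$ its $k$-integral becomes $\int_0^{uk_c\tau}(1-e^{-z})\,dz/z\ge\ln(1+uk_c\tau)$. Define $\omega_c$ by $\ln\omega_c=\langle u\ln(uk_c)\rangle_\perp/\langle u\rangle_\perp$. Then $\Phi\ge\eta_c\ln(\omega_c\tau)$, and the choice $\tau=\eta_c/E$ gives

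$$\int_{-E}^{E}N(\omega)\,d\omega\le2\exp(\eta_c)\Big(\frac{E}{\eta_c\,\omega_c}\Big)^{\eta_c}\qquad(T\to0). \tag{19}$$

In case I with $k_c=a/b\le1$ one has $\omega_c\ge\omega_{pl}/\sqrt{1+2\pi^2}>\omega_{pl}/5$. At large $b/a$, Jensen's inequality for $\langle(1+p^2)^{-1/2}\rangle_\perp$ gives $\eta_c>0.6\,\eta$. At strong coupling the weight is thus expelled to the plasmon scale or beyond, in line with the wide feature of Ref. [1].

*Size of the exponent.* Let $v=2ta$. In case I, $\langle1/|p|\rangle_\perp=(2/\pi)\ln(1+\sqrt2)$, and Eq. 2 gives

$$\eta=\frac{\sqrt2\,\ln(1+\sqrt2)}{\pi}\sqrt{\frac{e^2}{v}}\approx0.397\sqrt{\frac{e^2}{v}}\approx0.070\,\frac ba\,\frac{\omega_{pl}}{t}. \tag{20}$$

Hence $\eta>1$ for $e^2/v>6.36$. This condition does not involve $b/a$. On the infinite lattice, every real-space matrix element of $V$ is at most $4\ln(1+\sqrt2)\,e^2/b$, which is arbitrarily small compared with $t$ at large $b/a$ and fixed $e^2/v$. The result therefore does not rest on a large local repulsion of the kind needed in Ref. [7].

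In case II,

$$\eta=\frac{J}{\sqrt2\,\pi}\sqrt{\frac{e^2}{v}},\qquad J=\int_0^1\!\!\int_0^1\sqrt{\frac{1-x^2}{(x^2+y^2)(1+y^2)}}\;dx\,dy .$$

Chebyshev's integral inequality in $y$, together with ${\rm arsinh}(1/x)\ge\ln(2/x)$, gives $J\ge\frac\pi8(1+4\ln2)\ln(1+\sqrt2)>1.30$. So $\eta>0.29\,(e^2/v)^{1/2}$, and $e^2/v\ge12$ suffices at any charge transfer.

For the potential (1) at half filling, bosonization predicts [5]

$$\alpha_{TL}=\tfrac14\langle K_\rho+K_\rho^{-1}-2\rangle_\perp,\qquad K_\rho^{-2}=1+16\,\eta(p)^2,$$

where $\eta(p)=\sqrt{V(0,p)/D}/2\pi$ has the average η. The inequalities $0<K_\rho^{-1}-4\eta(p)\le K_\rho\le1/4\eta(p)$ and $\langle|p|\rangle_\perp\le\pi\sqrt{2/3}$ yield

$$\frac12<\alpha_{TL}-(\eta-1)\le\frac12+\frac{0.18}{\eta}. \tag{21}$$

The proved exponent thus has the same leading strong-coupling term as $\alpha_{TL}$, including the coefficient. The remaining ½ equals the contribution of the spin modes in bosonization. Since $\alpha_{TL}$ increases with the coupling, $\alpha_{TL}>0.68$ implies $\eta>1$, as stated in Section 1.

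In case I the derivation of Eq. 13 uses only that $V(q)\ge0$ and that $w(p)$ is an even continuous lower bound of $V$ for $0<|k|\le k_c$. It therefore allows an added Hubbard repulsion or orbital form factors. It also applies to an isolated half-filled wire, for which $V(k)\simeq(2e^2/a)\ln(1/|k|)$. There $\delta\to0$ and $\eta_c\to\infty$ as $k_c\to0$. Eqs. 16 and 17 then hold for every α at every $e^2>0$, in agreement with the faster-than-power decay found by bosonization [16].

In conclusion, the loss of Fermi-level quasi-particles, obtained in Ref. [1] from one self-energy diagram, is an exact property of the lattice Hamiltonian in cases I and II once $\eta>1$. The weight is suppressed at least as a power of the energy. These are upper bounds: they allow a Mott or density-wave gap at the lowest energies, and they do not exclude δ-peaks far from the Fermi level. Some restriction on the filling is unavoidable, since an electron added to an empty band moves freely. The single band away from half filling, the range $\eta\le1$, and the quasi-particle residue at finite inter-chain hopping remain open.
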